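\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{estimate}{}
\theoremstyle{definition}
\newtheorem*{remarks}{\sc Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Real}{{\rm Re}\,}
\newcommand{\Fd}{\mathbf F_\delta^{1/2}}

\begin{document}

\title[A direct construction of $-\Delta+b\cdot\nabla$ in $L^p$]
{A direct construction of $-\Delta+b\cdot\nabla$ in $L^p$, and of its Feller process, for weakly form-bounded drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kinzebulatov's theorem on the $L^p$-realization of $-\Delta+b\cdot\nabla$ with a weakly form-bounded drift, and of the resulting construction of a strong Feller process. The operator is defined at the outset, on a maximal distributional domain. One substitution turns its resolvent equation into an equation in $L^p$ that is solved by a geometric series. Pseudo-resolvents, Trotter's theorem and a preliminary $L^2$-theory are not needed.
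\end{abstract}

\maketitle

\subsection{}
Throughout, $d\geqslant3$ and functions are defined on $\mathbb R^d$. We write $\|\cdot\|_p$ for the norm of $L^p$, $\|\cdot\|_{p\to q}$ for operator norms, $p'=p/(p-1)$ and $\langle u,v\rangle=\int u\bar v$. For $s\in\mathbb R$, the Bessel space $\mathcal W^{s,p}=(1-\Delta)^{-s/2}L^p$ has the norm $\|u\|_{p,s}=\|(1-\Delta)^{s/2}u\|_p$. The Sobolev spaces are $W^{k,p}$, the continuous functions vanishing at infinity form $C_\infty$, and the bounded H\"older functions form $C^{0,\gamma}$.

\subsection{}
A measurable $b:\mathbb R^d\to\mathbb C^d$ is \emph{weakly form-bounded}, $b\in\Fd$, if for some $\lambda>0$
\begin{equation}\label{F}
\int|b||v|^2\leqslant\delta\,\|(\lambda-\Delta)^{\frac14}v\|_2^2,\qquad v\in\mathcal W^{\frac12,2}.
\end{equation}
In particular $|b|\in L^1_\loc$. Put
\[
m_d=\pi^{\frac12}(2e)^{-\frac12}d^{\frac d2}(d-1)^{\frac{1-d}2},\qquad c_p=\frac{pp'}4,\qquad\kappa_d=\frac d{d-1},
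\]
$\mathcal O=\{\zeta\in\mathbb C:\Real\zeta\geqslant\kappa_d\lambda\}$ and, when $m_d\delta<1$,
\[
\mathcal I=\{p>1:m_dc_p\delta<1\}=\Bigl(\tfrac2{1+\sqrt{1-m_d\delta}},\tfrac2{1-\sqrt{1-m_d\delta}}\Bigr).
\]

Let $b^{\frac1p}=|b|^{\frac1p-1}b$, and let
\[
X_p=\{u\in W^{1,p}:\ b^{\frac1p}\cdot\nabla u\in L^p\}.
\]
For $u\in X_p$ the product $b\cdot\nabla u=|b|^{\frac1{p'}}\,b^{\frac1p}\cdot\nabla u$ is locally integrable. So we may define, in the sense of distributions,
\[
\Lambda_p(b)u=-\Delta u+b\cdot\nabla u,\qquad D(\Lambda_p(b))=\{u\in X_p:\ -\Delta u+b\cdot\nabla u\in L^p\}.
\]
If $b$ is bounded, this domain is $W^{2,p}$. For $\zeta\in\mathcal O$ and $1\leqslant r<p<q\leqslant\infty$ set
\begin{gather*}
G_p=b^{\frac1p}\cdot\nabla(\zeta-\Delta)^{-1},\qquad Q_p=(\zeta-\Delta)^{-1}|b|^{\frac1{p'}},\qquad T_p=b^{\frac1p}\cdot\nabla Q_p,\\
G_p(r)=b^{\frac1p}\cdot\nabla(\zeta-\Delta)^{-\frac12-\frac1{2r}},\qquad Q_p(q)=(\zeta-\Delta)^{-\frac1{2q'}}|b|^{\frac1{p'}}.
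\end{gather*}
The letter $C$ denotes constants that depend only on $d,\delta,\lambda$ and the exponents involved.

We prove the following two theorems of Kinzebulatov \cite[Theorems 1, 2]{K}.

\begin{theorem}[$L^p$-theory]\label{thm1}
Let $b:\mathbb R^d\to\mathbb C^d$ be in $\Fd$, $m_d\delta<1$, and let $p\in\mathcal I$. Then $-\Lambda_p(b)$ generates a $C_0$-semigroup on $L^p$, with the following properties.

\smallskip
{\rm(\textit{i})} Every $\zeta\in\mathcal O$ is in the resolvent set of $-\Lambda_p(b)$, and
\begin{gather*}
(\zeta+\Lambda_p(b))^{-1}=\Theta_p(\zeta,b):=(\zeta-\Delta)^{-1}-Q_p(1+T_p)^{-1}G_p,\\
\|G_p\|_{p\to p}\leqslant C|\zeta|^{-\frac1{2p'}},\quad\|Q_p\|_{p\to p}\leqslant C|\zeta|^{-\frac12-\frac1{2p}},\quad\|T_p\|_{p\to p}\leqslant m_dc_p\delta<1.
\end{gather*}

{\rm(\textit{ii})} $\|\Theta_p(\zeta,b)\|_{p\to p}\leqslant C|\zeta|^{-1}$ on $\mathcal O$, and the semigroup is holomorphic.

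\smallskip
{\rm(\textit{iii})} For $1\leqslant r<p<q$ the operators $G_p(r)$, $Q_p(q)$ are bounded on $L^p$,
\[
\Theta_p(\zeta,b)=(\zeta-\Delta)^{-1}-(\zeta-\Delta)^{-\frac12-\frac1{2q}}Q_p(q)(1+T_p)^{-1}G_p(r)(\zeta-\Delta)^{-\frac1{2r'}},
\]
and $\Theta_p(\zeta,b)$ extends to a bounded operator $\mathcal W^{-\frac1{r'},p}\to\mathcal W^{1+\frac1q,p}$.

\smallskip
{\rm(\textit{iv})} $D(\Lambda_p(b))\subset\mathcal W^{1+\frac1q,p}$ for all $q>p$. If $m_d\delta<4\frac{d-2}{(d-1)^2}$, then $\mathcal I$ contains exponents $p>d-1$, and for these $D(\Lambda_p(b))\subset C^{0,\gamma}$, $0<\gamma<1-\frac{d-1}p$.

\smallskip
{\rm(\textit{v})} Each $u\in D(\Lambda_p(b))$ lies in $\mathcal W^{2,1}_\loc$ and satisfies
\[
\langle\Lambda_p(b)u,v\rangle=\langle u,-\Delta v\rangle+\langle b\cdot\nabla u,v\rangle,\qquad v\in C_c^\infty.
\]

{\rm(\textit{vi})} Let $b_n=\min\{1,n/|b|\}\,b$. Then $e^{-t\Lambda_p(b_n)}\to e^{-t\Lambda_p(b)}$ strongly in $L^p$, $t>0$.

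\smallskip
{\rm(\textit{vii})} For real $b$ the semigroup preserves positivity.

\smallskip
{\rm(\textit{viii})} $\|e^{-t\Lambda_p(b)}\|_{p\to r}\leqslant Ct^{-\frac d2(\frac1p-\frac1r)}$ for $0<t\leqslant1$ and $p<r\leqslant\infty$.
\end{theorem}

Let $\eta_\varepsilon\geqslant0$ be the standard mollifier. For a bounded continuous drift $c$, let $\Lambda_{C_\infty}(c)$ be $-\Delta+c\cdot\nabla$ with domain $(1-\Delta)^{-1}C_\infty$.

\begin{theorem}[$C_\infty$-theory]\label{thm2}
Let $b:\mathbb R^d\to\mathbb R^d$ be in $\Fd$, $m_d\delta<4\frac{d-2}{(d-1)^2}$. There are $\varepsilon_n\downarrow0$ such that the smooth fields $\tilde b_n=\eta_{\varepsilon_n}*b_n$ belong to $\Fd$ and the following holds.

\smallskip
{\rm(\textit{i})} The operators $e^{-t\Lambda_{C_\infty}(\tilde b_n)}$ converge strongly in $C_\infty$ to a positivity preserving contraction $C_0$-semigroup $e^{-t\Lambda_{C_\infty}(b)}$.

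\smallskip
{\rm(\textit{ii})} $(\nu+\Lambda_{C_\infty}(b))^{-1}C_\infty\subset C^{0,\alpha}$ for $\nu>0$, $p\in\mathcal I$, $p>d-1$, $0<\alpha<1-\frac{d-1}p$.

\smallskip
{\rm(\textit{iii})} The semigroup has an integral kernel, which is the transition density of a strong Feller process.
\end{theorem}

\begin{remarks}
1. In \cite{K}, $Q_p$, $Q_p(q)$ and $T_p$ are extended by continuity from the dense subspace $\mathcal E=\bigcup_{\epsilon>0}e^{-\epsilon|b|}L^p$. We show that the formulas above define them on all of $L^p$. By (\textit{i}), $\Lambda_p(b)$ is the operator constructed in \cite{K}.

2. In \cite{K}, Theorem \ref{thm2} is stated with $\tilde b_n\in\mathbf F^{1/2}_{\tilde\delta}$, $\tilde\delta>\delta$, and with data in $L^p\cap C_\infty$ in (\textit{ii}). The version above contains that one. The domain of $\Lambda_{C_\infty}(c)$ is written as in \cite{KS2}.
\end{remarks}

\subsection{Earlier results and proofs.}
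Kovalenko and Sem\"enov \cite{KoS} constructed the Feller semigroup for form-bounded drifts. The $L^2$-theory for $\Fd$ is due to Sem\"enov \cite{S}.

The proof of Theorem \ref{thm1} in \cite{K} starts from the function $\Theta_p$, with no operator available. It shows, by multiplying series, that $\Theta_p(\zeta,b_n)$ is a pseudo-resolvent, and identifies it with the resolvent of $-\Lambda_p(b_n)$. It then verifies the hypotheses of Trotter's theorem to obtain a generator, and recovers the differential equation by another passage to the limit. Trotter's hypotheses are verified a second time in $C_\infty$.

Kinzebulatov and Sem\"enov \cite{KS1} gave another proof, in which the generator is first built in $L^2$, again with Hille's pseudo-resolvents, and then carried over to $L^p$. The Hille--Trotter scheme is also used in \cite{K2}. Kinzebulatov and Yue \cite{KY} discuss its role and avoid it by a parabolic argument, at the price of a smaller class of spatial singularities.

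\subsection{Comments}

1. The main simplification is the explicit domain. With it, existence, uniqueness and the resolvent formula follow from one substitution (Proposition \ref{solve}). Assertion (\textit{v}) is nearly the definition, and approximation plays no part in (\textit{i})--(\textit{v}).

2. The device behind this is known in abstract perturbation theory. Factorized resolvent formulas go back at least to Kato \cite{Ka}. Maximal domains for factorized perturbations appear in the Weiss--Staffans theorem, see \cite{ABE}. We use no result from that theory.

3. The second simplification concerns $G_p$, $Q_p$, $G_p(r)$ and $Q_p(q)$. All their bounds come from testing \eqref{F} on a Gaussian and applying Jensen's inequality (Proposition \ref{trace}). With Mikhlin's theorem, this replaces three of the four pointwise kernel estimates of \cite{K}.

4. The bound on $T_p$ (Proposition \ref{T}) is proved as in \cite{K}, where the idea is credited to \cite{BS,LS}. Its ingredients, the kernel bound \eqref{A1} and the Stroock--Varopoulos inequality \eqref{A2}, are proved in the Appendix.

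5. For (\textit{viii}), \cite{K} refers to \cite{S}, whose result, as reported in \cite[Theorem 3]{K}, concerns real drifts. For those a few lines of standard extrapolation suffice (cf.\ \cite{Cou}). However, (\textit{viii}) is stated for complex $b$, where there is no maximum principle, and we know of no earlier proof in that case. We supply one using power weights, in the manner of Cordes \cite{Cor} and Koshelev \cite{Ko}. This is the only purpose of Proposition \ref{sup} and of \eqref{A3}.

6. Localization by slowly varying weights, and its use to prove conservativeness in Section \ref{sec2}, follow the idea of \cite{KS2}.

\section{Proof of Theorem \ref{thm1}}

The plan is to bound $G_p$ and $Q_p$, then to bound $T_p$, and then to solve the resolvent equation. Fix $\mu=2\kappa_d\lambda$. Besides the Sobolev embedding and interpolation theorems, we use three classical facts. In each, $1<p<\infty$.

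\smallskip
(M) For $a\geqslant0$ the operators
\[
(|\zeta|-\Delta)^a(\zeta-\Delta)^{-a},\quad(1-\Delta)^a(\zeta-\Delta)^{-a},\quad|\zeta|^a(\zeta-\Delta)^{-a},\quad\nabla(\zeta-\Delta)^{-\frac12}
\]
are bounded on $L^p$, uniformly in $\zeta\in\mathcal O$. This is Mikhlin's multiplier theorem, since $\sqrt2\,|\zeta+|\xi|^2|\geqslant|\zeta|+|\xi|^2$ and $|\zeta|\geqslant\lambda$.

\smallskip
(H) If $\Lambda$ is densely defined and $\|(\zeta+\Lambda)^{-1}\|\leqslant C_0|\zeta|^{-1}$ on $\mathcal O$, then $-\Lambda$ generates a holomorphic $C_0$-semigroup of growth bound at most $\kappa_d\lambda$. For $0<t\leqslant1$ and $j\geqslant0$, $\|(t\Lambda)^je^{-t\Lambda}\|$ is bounded in terms of $j$, $C_0$, $\kappa_d\lambda$; see \cite[\S2.1]{Lu}. Inversion of the Laplace transform gives the absolutely convergent integral
\begin{equation}\label{inv}
e^{-t\Lambda}=\frac1{2\pi it}\int_{\Real\zeta=\mu}e^{t\zeta}(\zeta+\Lambda)^{-2}d\zeta,\qquad t>0.
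\end{equation}

(B) For a bounded drift $c$, the semigroups $e^{-t\Lambda_p(c)}$ are consistent in $p$. If $c$ is real, they preserve positivity and contract the $L^\infty$ norm. If $c$ is also continuous, they agree on $L^p\cap C_\infty$ with the $C_0$-semigroup $e^{-t\Lambda_{C_\infty}(c)}$.

\begin{proposition}\label{trace}
Let $1<p<\infty$ and $\zeta\in\mathcal O$. Then
\begin{align*}
\||b|^{\frac1p}(\zeta-\Delta)^{-\frac s2}\|_{p\to p}&\leqslant C|\zeta|^{\frac1{2p}-\frac s2}\qquad\text{if }s>1/p,\\
\|(\zeta-\Delta)^{-\frac s2}|b|^{\frac1{p'}}\|_{p\to p}&\leqslant C|\zeta|^{\frac1{2p'}-\frac s2}\qquad\text{if }s>1/p'.
\end{align*}
\end{proposition}

\begin{proof}
Let $k_t$ be the kernel of $e^{t\Delta}$. The function $v=\sqrt{k_t(x-\cdot)}$ has $\|v\|_2=1$ and $\|\nabla v\|_2^2=\frac d{8t}$. So \eqref{F} and the Cauchy--Schwarz inequality give
\[
(e^{t\Delta}|b|)(x)\leqslant\delta\|(\lambda-\Delta)^{\frac12}v\|_2=\delta\bigl(\lambda+\tfrac d{8t}\bigr)^{\frac12}.
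\]
By Jensen's inequality,
\[
\int|b|\,|e^{t\Delta}f|^p\leqslant\int|f|^p\,e^{t\Delta}|b|\leqslant\delta\bigl(\lambda+\tfrac d{8t}\bigr)^{\frac12}\|f\|_p^p.
\]
Hence, with $\nu=|\zeta|\geqslant\lambda$,
\[
\||b|^{\frac1p}(\nu-\Delta)^{-\frac s2}\|_{p\to p}\leqslant\frac{\delta^{1/p}}{\Gamma(\frac s2)}\int_0^\infty t^{\frac s2-1}e^{-\nu t}\bigl(\nu+\tfrac d{8t}\bigr)^{\frac1{2p}}dt=C\nu^{\frac1{2p}-\frac s2}.
\]
The integral converges because $s>1/p$. By (M) we may replace $\nu-\Delta$ by $\zeta-\Delta$. The second bound is the dual of the first, taken for $p'$ and $\bar\zeta$. The same duality shows that $|b|^{1/p'}g$ is a tempered distribution for each $g\in L^p$.
\end{proof}

Taking $s=\frac1r$ in the first bound and $s=\frac1{q'}$, $s=2$ in the second, and using (M), we get
\begin{equation}\label{GQ}
\begin{gathered}
\|G_p(r)\|_{p\to p}\leqslant C|\zeta|^{\frac1{2p}-\frac1{2r}},\qquad\|Q_p(q)\|_{p\to p}\leqslant C|\zeta|^{\frac1{2q}-\frac1{2p}},\\
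\|Q_p\|_{p\to p}\leqslant C|\zeta|^{-\frac12-\frac1{2p}}.
\end{gathered}
\end{equation}
Here $G_p=G_p(1)$. Also, $Q_p=(\zeta-\Delta)^{-\frac12-\frac1{2q}}Q_p(q)$ is bounded from $L^p$ to $W^{1,p}$.

\begin{proposition}\label{T}
$\|T_pg\|_p\leqslant m_dc_p\delta\|g\|_p$ for all $g\in L^p$, $\zeta\in\mathcal O$.
\end{proposition}

\begin{proof}
Let first $g\in\mathcal E$, so that $h=|b|^{1/p'}|g|\in L^p$. Put $u=(\lambda-\Delta)^{-1/2}h$. By \eqref{F}, \eqref{A2} and H\"older's inequality,
\[
\int|b|u^p\leqslant c_p\delta\int hu^{p-1}\leqslant c_p\delta\,\|g\|_p\Bigl(\int|b|u^p\Bigr)^{1/p'}.
\]
The middle term is finite, so $\||b|^{1/p}u\|_p\leqslant c_p\delta\|g\|_p$. By \eqref{A1}, $|T_pg|\leqslant m_d|b|^{1/p}u$, which proves the bound on $\mathcal E$. As $\mathcal E$ is dense and $\nabla Q_p$ is bounded on $L^p$, Fatou's lemma extends it to $L^p$.
\end{proof}

\begin{proposition}\label{solve}
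Let $p\in\mathcal I$, $\zeta\in\mathcal O$ and $f,g\in L^p$. The equation
\begin{equation}\label{eq}
(\zeta-\Delta+b\cdot\nabla)u=f+|b|^{\frac1{p'}}g
\end{equation}
has exactly one solution in $X_p$, namely $u=(\zeta-\Delta)^{-1}f+Q_p(1+T_p)^{-1}(g-G_pf)$. For $q>p$,
\begin{equation}\label{reg}
\|u\|_{p,1+\frac1q}\leqslant C|\zeta|^{\frac1{2q}-\frac1{2p}}\bigl(\|f\|_p+\|g\|_p\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $u\in X_p$ put $w=g-b^{\frac1p}\cdot\nabla u\in L^p$. Then \eqref{eq} reads $(\zeta-\Delta)u=f+|b|^{1/p'}w$, that is,
\[
u=(\zeta-\Delta)^{-1}f+Q_pw.
\]
Any function of this form, with any $w\in L^p$, lies in $X_p$ and has $b^{\frac1p}\cdot\nabla u=G_pf+T_pw$. So the solutions are exactly the functions of this form with $w=g-G_pf-T_pw$. Since $\|T_p\|_{p\to p}<1$, there is one and only one such $w$, and $\|w\|_p\leqslant C(\|f\|_p+\|g\|_p)$. Finally,
\[
(\zeta-\Delta)^{\frac12+\frac1{2q}}u=(\zeta-\Delta)^{-\frac1{2q'}}f+Q_p(q)w,
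\]
so \eqref{reg} follows from (M) and \eqref{GQ}.
\end{proof}

\noindent\textbf{Proof of (\textit{i})--(\textit{vii}).}
Proposition \ref{solve} with $g=0$ says that $\zeta+\Lambda_p(b)$ is a bijection onto $L^p$ with inverse $\Theta_p(\zeta,b)$. With \eqref{GQ} and Proposition \ref{T}, this gives (\textit{i}) and the bound in (\textit{ii}).

For $f\in C_c^\infty$, the function $u=\zeta\Theta_p(\zeta,b)f-f\in X_p$ satisfies
\begin{equation}\label{dens}
(\zeta-\Delta+b\cdot\nabla)u=\Delta f-|b|^{\frac1{p'}}\,b^{\frac1p}\cdot\nabla f.
\end{equation}
By \eqref{reg}, $u\to0$ in $\mathcal W^{1+\frac1q,p}$ as $\zeta\to+\infty$. Thus $D(\Lambda_p(b))$ is a dense subspace of $\mathcal W^{1+\frac1q,p}$, and so of $L^p$. Now (H) gives the holomorphic semigroup.

The formula in (\textit{iii}) only regroups powers of $\zeta-\Delta$. The mapping property follows from it by \eqref{GQ} and (M), since $1+\frac1q+\frac1{r'}<2$.

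The first part of (\textit{iv}) is \eqref{reg}. The condition in the second part is $m_dc_{d-1}\delta<1$, i.e.\ $d-1\in\mathcal I$. The interval $\mathcal I$ is open, and for $q$ close to $p>d-1$ we have $\mathcal W^{1+\frac1q,p}\subset C^{0,\gamma}\cap C_\infty$.

The identity in (\textit{v}) is the definition of $\Lambda_p(b)$. It gives $\Delta u\in L^1_\loc$. Hence $(1-\Delta)(\chi u)\in L^1$ for all $\chi\in C_c^\infty$, which means $u\in\mathcal W^{2,1}_\loc$.

For (\textit{vi}), write $b_n=\theta_nb$, where $0\leqslant\theta_n\leqslant1$ and $\theta_n\to1$ a.e. Each $b_n$ satisfies \eqref{F}, and its three operators are
\[
\theta_n^{1/p}G_p,\qquad Q_p\theta_n^{1/p'},\qquad\theta_n^{1/p}T_p\theta_n^{1/p'}.
\]
They converge strongly to $G_p,Q_p,T_p$, and the last has norm at most $m_dc_p\delta<1$. So $\Theta_p(\zeta,b_n)\to\Theta_p(\zeta,b)$ strongly. Dominated convergence in \eqref{inv} gives (\textit{vi}), and then (B) gives (\textit{vii}).

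\medskip
\noindent\textbf{Proof of (\textit{viii}): reduction, and real drifts.}
By (\textit{vi}) we may assume $b$ bounded, and by H\"older's inequality $r=\infty$. For $t\leqslant1$ the field $b^{(t)}(x)=\sqrt t\,b(\sqrt t\,x)$ satisfies \eqref{F} with $t\lambda$ in place of $\lambda$, hence also with $\lambda$. The dilation $Uf=f(\sqrt t\,\cdot)$ satisfies
\[
Ue^{-t\Lambda_p(b)}=e^{-\Lambda_p(b^{(t)})}U,\qquad\|Uf\|_p=t^{-\frac d{2p}}\|f\|_p.
\]
So, writing $\Lambda=\Lambda_p(b)$, it is enough to prove
\begin{equation}\label{one}
\|e^{-\Lambda}\|_{p\to\infty}\leqslant C\qquad\text{for bounded $b$ satisfying \eqref{F}.}
\end{equation}

Let $b$ be real, and fix $\sigma>1$ with $W^{1,p}\subset L^{\sigma p}$. By \eqref{reg} and (H), $\|e^{-t\Lambda}\|_{p\to\sigma p}\leqslant C/t$ for $t\leqslant1$. Interpolating with the $L^\infty$ contraction property gives
\[
\|e^{-t\Lambda}\|_{\sigma^jp\to\sigma^{j+1}p}\leqslant(C/t)^{\sigma^{-j}},\qquad j=0,1,\dots
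\]
Compose these bounds with $t=2^{-j-1}$. Since $\prod_j(2^{j+1}C)^{\sigma^{-j}}$ converges, \eqref{one} follows.

\medskip
\noindent\textbf{Proof of (\textit{viii}): complex drifts.}
Put $L=\mu-\Delta+b\cdot\nabla$. For $y\in\mathbb R^d$ and $0<\tau\leqslant1$ let
\[
\phi(x)=(1+|x-y|^2)^{\frac12},\qquad\omega_y=e^{-\tau\phi}.
\]
Then $|\nabla\phi|\leqslant1$ and $|\Delta\phi|\leqslant d$. For $v=\omega_yu$, the product rule gives
\begin{equation}\label{comm}
Lv=\omega_yLu+\tau\bigl(2\nabla\phi\cdot\nabla v+(\Delta\phi+\tau|\nabla\phi|^2)v-(b\cdot\nabla\phi)v\bigr).
\end{equation}

\begin{proposition}\label{sup}
Let $b$ be bounded and satisfy \eqref{F} with $m_d\delta<1$. If $d\leqslant s<\infty$, then $\|u\|_\infty\leqslant C\|Lu\|_s$ for all $u\in W^{2,s}$.
\end{proposition}

\begin{proof}
By translation it suffices to bound $u(0)$. We use the weight $\rho=|x|^{-\frac d2+\frac{11}8}$ and the norms $[w]_a=\|(\mu-\Delta)^{a/2}w\|_2$ of \eqref{A3}. By \eqref{F} and the Cauchy--Schwarz inequality,
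\[
|f|\leqslant|b||w|\quad\Longrightarrow\quad[f]_{-1/2}\leqslant\delta\,[w]_{1/2},
\]
for scalar or vector $w$. Let $v=\omega_0u\in W^{2,2}\cap W^{2,d}$ and $h=(\mu-\Delta)v=Lv-b\cdot\nabla v$. Then $\rho h\in L^2$, and \eqref{comm} and \eqref{A3} give
\begin{align*}
[\rho h]_{-1/2}&\leqslant C\|\rho\omega_0Lu\|_2+C\tau[\rho v]_1+(\delta+C\tau)[\rho\nabla v]_{1/2}\\
&\leqslant C\|\rho\omega_0Lu\|_2+(m_d\delta+C\tau)[\rho h]_{-1/2},
\end{align*}
with $C$ independent of $\tau$. Fix $\tau$ so that $m_d\delta+C\tau<1$, and absorb the last term. By \eqref{A3} again, $|u(0)|\leqslant C\|\rho\omega_0Lu\|_2$. H\"older's inequality finishes the proof, because $\rho\omega_0\in L^a$ for $2\leqslant a\leqslant\frac{2d}{d-2}$.
\end{proof}

Let $\Theta=\Theta_p(\mu,b)$ and $s=\max\{p,d\}$. For $f\in L^p\cap L^s$, the function $u=\Theta f$ solves $(\mu-\Delta)u=f-b\cdot\nabla u$ with bounded $b$. Repeated use of the Sobolev embedding therefore gives $u\in W^{2,s}$, and Proposition \ref{sup} gives
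\[
\|\Theta f\|_\infty\leqslant C\|f\|_s.
\]
We claim that $\|\Theta^d\|_{p\to\infty}\leqslant C$. Since $\Theta$ is bounded on $L^p$, this is clear if $p\geqslant d$.

If $p<d$, define $a^*$ by $\frac1{a^*}=\frac1a-\frac1d$. By \eqref{reg}, $\|\Theta\|_{p\to p^*}\leqslant C$. By the Riesz--Thorin theorem, $\|\Theta f\|_{a^*}\leqslant C\|f\|_a$ for $p\leqslant a\leqslant d$ and $f\in L^p\cap L^a$. So at most $d-1$ applications of $\Theta$ lead from $L^p$ to $L^p\cap L^a$ with $a\geqslant d$. This space is contained in $L^d$, and one more application leads to $L^\infty$. The claim follows.

Finally, $e^{-\Lambda}=\Theta^d(\mu+\Lambda)^de^{-\Lambda}$, so (H) gives \eqref{one}. Theorem \ref{thm1} is proved.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec2}

Fix $p\in\mathcal I$, $p>d-1$, and $0<\alpha<1-\frac{d-1}p$. Choose $q>p$ with $\mathcal W^{1+\frac1q,p}\subset C^{0,\alpha}\cap C_\infty$, and write $\Theta=\Theta_p(\mu,b)$.

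\smallskip
(\textit{i}) Let $c=\eta_\varepsilon*b_n$. It satisfies \eqref{F} with the same $\delta$ and $\lambda$, since $|c|\leqslant\eta_\varepsilon*|b|$ and \eqref{F} is translation invariant. For fixed $n$, $c\to b_n$ boundedly and a.e.\ as $\varepsilon\downarrow0$. Therefore
\[
\Theta_p(\zeta,b_n)-\Theta_p(\zeta,c)=\Theta_p(\zeta,c)\,(c-b_n)\cdot\nabla\Theta_p(\zeta,b_n)\to0\quad\text{strongly}.
\]
By \eqref{inv}, for each $f\in L^p$,
\[
\sup_{t>0}\,te^{-\mu t}\|e^{-t\Lambda_p(c)}f-e^{-t\Lambda_p(b_n)}f\|_p\to0.
\]
Choose $\varepsilon_n\downarrow0$ so that this supremum is at most $1/n$ for the first $n$ members of a fixed dense sequence in $L^p$. Then Theorem \ref{thm1}(\textit{vi}) gives $e^{-t\Lambda_p(\tilde b_n)}\to e^{-t\Lambda_p(b)}$ strongly.

For fixed $t>0$, these operators are uniformly bounded from $L^p$ to $C^{0,\alpha}$, by (H) and \eqref{reg}. A sequence that converges in $L^p$ and is bounded in $C^{0,\alpha}$ converges uniformly. So by (B), the positive contractions $e^{-t\Lambda_{C_\infty}(\tilde b_n)}$ converge in the sup norm on $L^p\cap C_\infty$, and hence on $C_\infty$. The limit $P_t$ is a semigroup of positive contractions, equal to $e^{-t\Lambda_p(b)}$ on $L^p\cap C_\infty$.

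For $u=\Theta f\in D(\Lambda_p(b))$, \eqref{reg} gives
\[
\|P_tu-u\|_\infty\leqslant C\|e^{-t\Lambda_p(b)}f-f\|_p\to0,\qquad t\downarrow0.
\]
Such $u$ are dense in $\mathcal W^{1+\frac1q,p}$, hence in $C_\infty$. This proves (\textit{i}).

By (B) and Theorem \ref{thm1}(\textit{vi}), the semigroups $e^{-t\Lambda_p(b)}$ are consistent in $p$. So $P_t=e^{-t\Lambda_p(b)}$ on $C_c^\infty$ for every $p\in\mathcal I$, and what follows applies to all admissible $p$ and $\alpha$.

\begin{proposition}\label{local}
For a suitable $\tau>0$, the solution of \eqref{eq} with $\zeta=\mu$ satisfies
\[
\|\omega_yu\|_{C^{0,\alpha}}\leqslant C\bigl(\|\omega_yf\|_p+\|\omega_yg\|_p\bigr),\qquad y\in\mathbb R^d.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{trace}, $\||b|^{1/p}v\|_p\leqslant C\|v\|_{p,1}$ on $W^{1,p}$. Hence $v=\omega_yu$ lies in $X_p$. By \eqref{comm} it solves an equation of the form \eqref{eq}, and \eqref{reg} gives
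\[
\|v\|_{p,1+\frac1q}\leqslant C\bigl(\|\omega_yf\|_p+\|\omega_yg\|_p\bigr)+C\tau\|v\|_{p,1}.
\]
For small $\tau$ the last term can be absorbed.
\end{proof}

(\textit{ii}) Applying Proposition \ref{local} at every $y$, we get $\|\Theta f\|_{C^{0,\alpha}}\leqslant C\|f\|_\infty$ for $f\in C_c^\infty$. For such $f$, $\Theta f=(\mu+\Lambda_{C_\infty}(b))^{-1}f$. By density, $D(\Lambda_{C_\infty}(b))\subset C^{0,\alpha}$. This domain is the range of the resolvent for every $\nu>0$.

\smallskip
(\textit{iii}) As for any Feller semigroup, $P_t$ is given by sub-probability kernels $P_t(x,dz)$, which form the transition function of a Markov process \cite[Ch.~III, \S2]{RY}. Since $e^{-t\Lambda_p(b)}$ is bounded from $L^p$ to $C_\infty$, the kernels have densities in $L^{p'}$, and $P_tf$ is continuous for all $f\in L^p$.

Let $\chi\in C_c^\infty$, $0\leqslant\chi\leqslant1$, $\chi(0)=1$, and put $\chi_R=\chi(\cdot/R)$. By \eqref{dens} and Proposition \ref{local}, for $R\geqslant1$,
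\[
|\mu\Theta\chi_R-\chi_R|(y)\leqslant CR^{-1}\bigl(\|\omega_y\|_p+\||b|^{\frac1p}\omega_y\|_p\bigr).
\]
Letting $R\to\infty$, we obtain $\mu\int_0^\infty e^{-\mu t}P_t1(y)\,dt=1$. Since $P_t1\leqslant1$ is nonincreasing in $t$, it follows that $P_t1=1$.

Now let $0\leqslant f\leqslant1$ be Borel. Truncating to balls shows that $P_tf$ and $P_t(1-f)=1-P_tf$ are both increasing limits of continuous functions. Both are thus lower semicontinuous, so $P_tf$ is continuous. This is the strong Feller property.\qed

\appendix
\section{}

The three estimates below concern only the Laplacian.

\begin{estimate}
For $\zeta\in\mathcal O$ and $x\ne y$,
\begin{equation}\label{A1}\tag{A.1}
|\nabla(\zeta-\Delta)^{-1}(x,y)|\leqslant m_d\,(\lambda-\Delta)^{-\frac12}(x,y).
\end{equation}
\end{estimate}

\begin{proof}[Proof of \eqref{A1}]
With $\xi=|x|/(2\sqrt t)$,
\[
\frac{|\nabla k_t(x)|}{k_{\kappa_dt}(x)}=\kappa_d^{\frac d2}\,t^{-\frac12}\,\xi e^{-\xi^2/d}\leqslant\kappa_d^{\frac d2}\,t^{-\frac12}\sqrt{\frac d{2e}}.
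\]
Integrate the resulting bound for $|\nabla k_t|$ against $e^{-\kappa_d\lambda t}\geqslant|e^{-\zeta t}|$. Since
\[
\int_0^\infty e^{-\kappa_d\lambda t}\,t^{-\frac12}e^{\kappa_dt\Delta}\,dt=\sqrt{\pi/\kappa_d}\;(\lambda-\Delta)^{-\frac12},
\]
the constant obtained is $\kappa_d^{(d-1)/2}\sqrt{\pi d/(2e)}=m_d$.
\end{proof}

\begin{estimate}
Let $1<p<\infty$, $0\leqslant h\in L^p$ and $u=(\lambda-\Delta)^{-\frac12}h$. Then
\begin{equation}\label{A2}\tag{A.2}
\|(\lambda-\Delta)^{\frac14}u^{\frac p2}\|_2^2\leqslant c_p\langle h,u^{p-1}\rangle.
\end{equation}
\end{estimate}

\begin{proof}[Proof of \eqref{A2}]
By subordination, $S_t=e^{-t(\lambda-\Delta)^{1/2}}$ is convolution with an even kernel $\pi_t\geqslant0$ of mass $m\leqslant1$. So for real $f,g$ in dual Lebesgue spaces,
\[
\langle f-S_tf,g\rangle=\tfrac12\iint\pi_t(x-y)\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)dx\,dy+(1-m)\langle f,g\rangle.
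\]
For $a,c\geqslant0$, the Cauchy--Schwarz inequality applied to $\int_c^as^{\frac p2-1}ds$ gives
\[
(a^{\frac p2}-c^{\frac p2})^2\leqslant c_p(a-c)(a^{p-1}-c^{p-1}).
\]
Also $c_p\geqslant1$. Hence
\[
\langle u^{\frac p2}-S_tu^{\frac p2},u^{\frac p2}\rangle\leqslant c_p\langle u-S_tu,u^{p-1}\rangle.
\]
Divide by $t$ and let $t\downarrow0$. On the left use Plancherel's theorem and monotone convergence. On the right use $t^{-1}(u-S_tu)=t^{-1}\int_0^tS_sh\,ds\to h$ in $L^p$.
\end{proof}

\begin{estimate}
Let $\beta=\frac d2-\frac{11}8$, $\rho=|x|^{-\beta}$ and $[w]_a=\|(\mu-\Delta)^{a/2}w\|_2$. If $v\in W^{2,2}\cap W^{2,d}$ and $h=(\mu-\Delta)v$, then
\begin{equation}\label{A3}\tag{A.3}
[\rho\nabla v]_{1/2}\leqslant m_d\,[\rho h]_{-1/2},\qquad[\rho v]_1+|v(0)|\leqslant C\,[\rho h]_{-1/2}.
\end{equation}
\end{estimate}

\begin{proof}[Proof of \eqref{A3}]
Since $\|\rho h\|_2\leqslant C(\|h\|_2+\|h\|_d)$, we may assume that $v$ is a Schwartz function. As $2\beta+2<d$, the integrations by parts below produce no terms at the origin.

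For a scalar or vector Schwartz function $w$ put $J(w)=\Real\langle-\Delta w,\rho^2w\rangle$. From $\Delta\rho^2=-\frac32\beta\rho^2|x|^{-2}$ and $|\nabla\rho|=\beta\rho|x|^{-1}$ we get
\[
J(w)=\|\rho\nabla w\|_2^2+\tfrac34\beta\bigl\|\tfrac{\rho w}{|x|}\bigr\|_2^2,\qquad\|\nabla(\rho w)\|_2^2=J(w)+\beta^2\bigl\|\tfrac{\rho w}{|x|}\bigr\|_2^2.
\]
Consequently
\begin{equation}\label{coer}\tag{$\star$}
[\rho w]_1^2\leqslant K\bigl(\mu\|\rho w\|_2^2+J(w)\bigr),\qquad K=1+\tfrac43\beta<\tfrac23d.
\end{equation}

\emph{First derivatives.} We have $\mu\|\rho v\|_2^2+J(v)=\Real\langle\rho h,\rho v\rangle\leqslant[\rho h]_{-1}[\rho v]_1$. So \eqref{coer} gives
\[
[\rho v]_1\leqslant K[\rho h]_{-1},\qquad[\rho\nabla v]_0^2\leqslant J(v)\leqslant K[\rho h]_{-1}^2.
\]
The first of these implies the required bound on $[\rho v]_1$.

\emph{Second derivatives.} Put
\[
z=\rho\,\frac{x\cdot\nabla v}{|x|^2},\qquad F=\|\rho\Delta v\|_2^2,\qquad Z=\Real\langle\rho\Delta v,z\rangle,\qquad N=\Bigl\|\frac{\rho\nabla v}{|x|}\Bigr\|_2^2.
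\]
Integration by parts gives
\[
\tfrac34\beta N\leqslant J(\nabla v)=F-2\beta Z,\qquad Z=(2\beta+2)\|z\|_2^2-\tfrac58N.
\]
The last equality is the Rellich--Pohozaev identity. To obtain it, put $\psi=|x|^{-2\beta-2}$ and write
\[
Z=-\Real\int\nabla v\cdot\nabla(\psi\,x\cdot\nabla\bar v)=(2\beta+2)\|z\|_2^2-N-\tfrac12\int\psi\,x\cdot\nabla|\nabla v|^2,
\]
then use ${\rm div}(\psi x)=\frac34\psi$. It follows that $2\beta\|z\|_2^2\leqslant Z+\frac58N$, and so
\[
0\leqslant\|\rho\Delta v+2\beta z\|_2^2\leqslant F+6\beta Z+\tfrac54\beta N\leqslant4F-3J(\nabla v)+\tfrac53J(\nabla v).
\]
Thus $J(\nabla v)\leqslant3F$. Since $\|\rho h\|_2^2=\mu^2\|\rho v\|_2^2+2\mu J(v)+F$, inequality \eqref{coer} with $w=\nabla v$ gives
\[
[\rho\nabla v]_1^2\leqslant K\bigl(\mu J(v)+3F\bigr)\leqslant3K[\rho h]_0^2.
\]

\emph{Interpolation.} The map $\rho h\mapsto\rho\nabla v$ is defined on a dense subspace of $L^2$. It has norm at most $\sqrt K$ from $[\,\cdot\,]_{-1}$ to $[\,\cdot\,]_0$, and at most $\sqrt{3K}$ from $[\,\cdot\,]_0$ to $[\,\cdot\,]_1$. By complex interpolation, $[\rho\nabla v]_{1/2}^2\leqslant\sqrt3K[\rho h]_{-1/2}^2$. As $\kappa_d^{d-1}\geqslant\frac94$,
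\[
\sqrt3K<\tfrac2{\sqrt3}\,d<\tfrac{9\pi}{8e}\,d\leqslant\tfrac\pi{2e}\,\kappa_d^{d-1}d=m_d^2.
\]

\emph{The value at the origin.} Let $R$ be the kernel of $(\mu-\Delta)^{-1}$, so that $v(0)=\langle\rho h,\rho^{-1}R\rangle$. The function $\rho^{-1}R$ and its gradient decay exponentially and are $O(|x|^{-\frac d2-\frac38})$ near $0$. Hence $\rho^{-1}R\in W^{1,\frac{2d}{d+1}}\subset\mathcal W^{\frac12,2}$, and $|v(0)|\leqslant C[\rho h]_{-1/2}$.
\end{proof}

\end{document}
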